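\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\renewcommand{\div}{\operatorname{div}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ol}[1]{\overline{#1}}

\title[The TRiSK scheme for Laplace's tidal equations]{The TRiSK scheme for Laplace's tidal equations: convergence analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The TRiSK scheme of [Thuburn, Ringler, Skamarock, Klemp, J.\ Comput.\ Phys., Vol.\ 228, pp.\ 8321--8335 (2009)] underlies several atmosphere and ocean models. Its Coriolis operator is inconsistent: on unstructured meshes the truncation error does not tend to zero.

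We prove that the scheme nevertheless converges for the linear rotating shallow water equations on the sphere, with variable depth and Coriolis parameter, on all shape regular orthogonal meshes. Solutions converge with first order in the energy norm and there is no spectral pollution. The eigenfrequencies in a bounded interval are approximated, with multiplicity, up to an error $O(h)$ which is uniform up to the accumulation point of the Rossby frequencies.

For constant depth and the usual kite weights, each nonzero eigenfrequency converges with second order on all shape regular Voronoi meshes. No symmetry or optimization of the mesh is needed. The same holds for smooth variable depth if the coefficients are sampled at the edge midpoints.
\end{abstract}
\maketitle

\section{Introduction}
Global atmosphere and ocean models increasingly use unstructured polygonal meshes. A widespread discretization on such meshes is the staggered scheme of Thuburn, Ringler, Skamarock and Klemp \cite{TRSK,RTKS}, known as TRiSK. It conserves mass and energy, keeps geostrophic modes steady, and is the basis of the models MPAS and DYNAMICO \cite{MPASA,MPASO,Dynamico}. The basic questions on the scheme concern
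\begin{itemize}
\item the convergence of the discrete solutions,
\item the presence of spurious modes
\item and the accuracy of the computed wave frequencies.
\end{itemize}
They arise already for the linear rotating shallow water equations, for which the scheme was devised in \cite{TRSK}. On the sphere these are Laplace's tidal equations
\begin{equation}\label{eq:LTE}
\partial_t m+f m^\perp+H\nabla\eta=0,\qquad \partial_t\eta+\div m=0.
\end{equation}
Here $f$ is the Coriolis parameter, $H$ the depth at rest and $\eta$ the elevation (both multiplied by gravity), and $m/H$ the velocity. The frequencies of the inertia-gravity modes of \eqref{eq:LTE} accumulate at infinity and those of the Rossby modes accumulate at zero \cite{LH}.

The scheme stores only the normal components of $m$ and reconstructs $m^\perp$ from them. This reconstruction is in general of order zero \cite{TCD,Peixoto}, so the usual argument from stability and consistency is not available. The defect has prompted a consistent modification, which gives up energy conservation \cite{Peixoto}, and finite element replacements \cite{TC}. Eldred and Bauer \cite{EB} list operator accuracy among the unresolved shortcomings of the scheme. Moreover the scheme carries computational modes, which were studied by Fourier analysis on regular hexagons \cite{Thuburn} and numerically on the sphere \cite{WTC}. Convergence proofs exist for related staggered schemes without Coriolis term \cite{Nicolaides,Chen,PP,Wasserman} and for mixed finite elements, whose Coriolis term is consistent \cite{CK}. To our knowledge there is no convergence proof for TRiSK with rotation on unstructured meshes.\\

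In this article we answer the three questions for \eqref{eq:LTE}. We prove that the discrete solutions converge with order $h$. We prove that the exact and the discrete eigenfrequencies in a bounded interval can be paired so that all errors are $O(h)$, with a single constant for the infinitely many Rossby modes. In particular the computational modes in such an interval have frequency $O(h)$. For constant depth and Voronoi meshes we prove that the unmodified scheme approximates each nonzero eigenfrequency with order $h^2$.

The analysis rests on a splitting of the fluxes on each cell into a solenoidal part and a small remainder. On the solenoidal parts the TRiSK weights evaluate the Coriolis integral exactly. Hence the Coriolis \emph{form} is consistent in the norm of $H(\div)$, although the Coriolis \emph{operator} is inconsistent in $L^2$. Since the divergence is controlled by the wave operator, this is enough. The nonlinear equations and coastlines are not treated.\\

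We proceed as follows. Section~\ref{sec:setting} contains the notation and the assumptions. In Section~\ref{sec:scheme} we introduce the tidal operator and its discretization. In Section~\ref{sec:consistency} we compare the two operators. In Section~\ref{sec:convergence} we deduce the convergence of frequencies, modes and solutions. Section~\ref{sec:second} is devoted to the second order estimate.

\section{General setting}\label{sec:setting}
We fix the function spaces, state the assumptions and collect some classical estimates.

\subsection{Function spaces}
Let $\Sp\subset\R^3$ be the unit sphere. For a tangential field $v$ let $v^\perp:=x\times v$ and $\curl v:=-\div v^\perp$, and let $\nabla^\perp\chi:=(\nabla\chi)^\perp$. Functions are complex valued and tangential fields are regarded as maps into $\C^3$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the scalar product and the norm of $L^2(\Sp)$, and add a subscript for subsets of $\Sp$. The spaces of tangential fields are $L^2_t$, $H^1_t$ and $H(\div)$, the last with the norm $\|v\|_{\div}:=\|v\|+\|\div v\|$. On $\Sp$ each divergence free $v\in L^2_t$ has the form $\nabla^\perp\chi$, and each curl free $v$ the form $\nabla\chi$, with $\chi\in H^1$.

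\subsection{Assumptions on the coefficients and the meshes}
\begin{assumption}[Coefficients]\label{ass:coef}
The functions $f$ and $H$ are real and Lipschitz continuous, and $H>0$. We set $q:=f/H$.
\end{assumption}

A mesh is an edge-to-edge partition of $\Sp$ into convex geodesic polygons $K$ with centres $x_K\in K$. Let $h_K$ be the diameter of $K$ and $h:=\max_K h_K$. An edge $e$ has length $l_e>0$ and separates two cells $K^-$, $K^+$ with centres $x_-$, $x_+$ at geodesic distance $d_e$. Its unit normal $n_e$ points into $K^+$ and is a constant vector of $\R^3$. The vertices $v_1,\dots,v_n$ of a cell are numbered counterclockwise and cyclically, and its edge $e_j$ runs from $v_j$ to $v_{j+1}$.

\begin{assumption}[Meshes]\label{ass:mesh}
There is $\gamma>0$ so that each cell $K$ contains a disc of radius $\gamma h_K$. For each edge $e$ the arc from $x_-$ to $x_+$ meets the great circle through $e$ orthogonally, and $\gamma h_{K^\pm}\le d_e\le\gamma^{-1}h_{K^\pm}$.
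\end{assumption}
This holds for each Voronoi mesh whose cells contain the discs of radius $\gamma h_K$ around their generators $x_K$. Such a mesh may be locally refined and may have arbitrarily short edges. Uniformly acute triangulations with their circumcentres are covered as well.

\begin{assumption}[Discrete coefficients]\label{ass:disc}
There are a constant $C_0$, real numbers $H_e,q_e$ for each edge and real weights $R_1,\dots,R_n$ for each cell so that
\[
|H_e-H(x)|+|q_e-q(x)|\le C_0d_e\quad(x\in e),\qquad \sum_jR_j=1,\qquad\sum_j|R_j|\le C_0.
\]
\end{assumption}
We write $a\lesssim b$ or $a=O(b)$ if $|a|\le Cb$, where $C$ depends only on $f,H,\gamma,C_0$ and on quantities named in the respective statement. Throughout, $h$ is smaller than a constant of the same kind.

\subsection{Classical estimates}
Assumption~\ref{ass:mesh} implies $|K|\simeq h_K^2$, $|\partial K|\simeq h_K$ and
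\begin{equation}\label{eq:orth}
x_+-x_-=d_en_e+O(d_e^2).
\end{equation}
If $u\in H^1(K)$ has the mean $u_K$, the Poincar\'e and trace inequalities give
\begin{equation}\label{eq:trace}
\|u-u_K\|_K+h_K^{1/2}\|u-u_K\|_{\partial K}\lesssim h_K\|\nabla u\|_K.
\end{equation}
For $g_1,g_2\in L^2$ with mean zero there is exactly one $m\in L^2_t$ with $\div m=g_1$ and $\curl(H^{-1}m)=g_2$, and
\begin{equation}\label{eq:divcurl}
\|m\|_{H^1}\lesssim\|g_1\|+\|g_2\|.
\end{equation}
This follows from the ansatz $m=\nabla\alpha+\nabla^\perp\chi$ and elliptic regularity.

Let $S$ be the $L^2$-orthogonal projection onto the scalar, respectively tangential, spherical harmonics of degree at most $1/h$. It commutes with $\nabla$ and $\div$, is uniformly bounded in $H^1$, and satisfies
\begin{equation}\label{eq:S}
h\|Su\|_{H^1}\lesssim\|u\|,\qquad\|u-Su\|\lesssim h\|u\|_{H^1}.
\end{equation}
For $m\in H(\div)$ the expansion in spherical harmonics also gives
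\begin{equation}\label{eq:S2}
m-Sm=\nabla\alpha+\nabla^\perp\chi,\qquad\|\nabla\alpha\|\lesssim h\|\div m\|,\qquad\|\chi\|\lesssim h\|m\|.
\end{equation}

\section{The tidal operator and its TRiSK discretization}\label{sec:scheme}
We first write \eqref{eq:LTE} in terms of a skew-adjoint operator and describe its spectrum in Lemma~\ref{lem:reg}. Then we define the scheme. Lemma~\ref{lem:stream} states the only algebraic property of its weights, besides antisymmetry, that we use.\\

Let $X:=L^2_t\times L^2$ and $Y:=H^1_t\times H^1$. For $z=(m,\eta)$ and $z'=(m',\eta')$ let $\la z,z'\ra:=(H^{-1}m,m')+(\eta,\eta')$ be the scalar product of $X$, and let
\[
Az:=(fm^\perp+H\nabla\eta,\ \div m),\qquad D(A):=H(\div)\times H^1.
\]
Then \eqref{eq:LTE} reads $\partial_tz+Az=0$. The operator $A$ is a bounded skew-adjoint perturbation of the acoustic operator, so $L:=-iA$ is selfadjoint. The eigenvalues of $L$ are the eigenfrequencies. For $z\in D(A)$ and $z'\in H(\div)\times L^2$ we have $\la Az,z'\ra=a(z,z')$ with
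\[
a(z,z'):=c(m,m')-(\eta,\div m')+(\div m,\eta'),\qquad c(m,m'):=(qm^\perp,m').
\]
Let $X^k:=D(A^k)$ with the norm $\|z\|_{X^k}:=\|(1+L^2)^{k/2}z\|_X$. Note that $\|z\|_{X^1}\simeq\|m\|_{\div}+\|\eta\|_{H^1}$.

\begin{lemma}\label{lem:reg}
Let Assumption~\ref{ass:coef} hold. Then $\|Az\|_Y\lesssim\|z\|_{X^2}$ for $z\in X^2$. The spectrum $\sigma(L)$ is symmetric about $0$ and contains $0$. Outside $0$ it consists of isolated eigenvalues of finite multiplicity.
\end{lemma}
\begin{proof}
Let $Az=(m_1,\eta_1)\in X^1$. Then $\eta_1\in H^1$, $\div m_1\in L^2$ and $\curl(H^{-1}m_1)=\div(qm)\in L^2$. The estimate follows from \eqref{eq:divcurl}. Hence $L(1+L^2)^{-1}$ is compact. Finally $A$ is real and $A(0,1)=0$.
\end{proof}

Let $Q_h$ be the space of cellwise constant functions. Let $V_h$ be the space of vectors $m=(m_e)_e$ of normal components. For a cell $K$ let $\Phi_j=\pm l_{e_j}m_{e_j}$ be the outward flux through $e_j$. We set
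\begin{gather*}
(\div_hm)|_K:=\frac1{|K|}\sum_j\Phi_j,\qquad(\nabla_h\eta)_e:=\frac{\eta|_{K^+}-\eta|_{K^-}}{d_e},\\
(m,m')_h:=\sum_e\frac{l_ed_e}{H_e}m_e\ol{m'_e},\qquad |m|_K^2:=h_K\sum_{e\subset\partial K}l_e|m_e|^2.
\end{gather*}
The space $X_h:=V_h\times Q_h$ carries the scalar product $\la z,z'\ra_h:=(m,m')_h+(\eta,\eta')$. The norms of both $V_h$ and $X_h$ are denoted by $\|\cdot\|_h$, and $\|m\|_{\div,h}:=\|m\|_h+\|\div_hm\|$. We have $\sum_K|m|_K^2\simeq\|m\|_h^2$ and $\sum_j|\Phi_j|\lesssim|m|_K$.

With $\rho_j:=R_1+\dots+R_j$, the TRiSK weights of $K$ and the associated form are
\begin{equation}\label{eq:W}
w_{jk}:=\tfrac12\sgn(j-k)-\rho_j+\rho_k,\qquad W_K(m,m'):=\sum_{j,k=1}^nw_{jk}\Phi_k\ol{\Phi_j'}.
\end{equation}
Thus for $j\ne k$ the weight $w_{jk}$ is $1/2$ minus the sum of the $R_i$ at the vertices passed counterclockwise from $e_k$ to $e_j$. Up to orientation conventions this is the formula of \cite{TRSK}. Let
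\begin{align*}
c_h(m,m')&:=\sum_K\sum_{j,k}w_{jk}\frac{q_{e_j}+q_{e_k}}2\,\Phi_k\ol{\Phi'_j},\\
\la A_hz,z'\ra_h:=a_h(z,z')&:=c_h(m,m')-(\eta,\div_hm')+(\div_hm,\eta').
\end{align*}
The scheme is $\partial_tz_h+A_hz_h=0$. It is the linearization at rest of the energy conserving scheme of \cite{RTKS}. There $H_e$ is the mean of $H(x_\pm)$ and $q_e$ is the mean of the discrete potential vorticities at the endpoints of $e$.

Since $w_{jk}=-w_{kj}$, the operator $L_h:=-iA_h$ is selfadjoint. Its spectrum is symmetric about $0$ and contains $0$. We define $\|\cdot\|_{X_h^k}$ like $\|\cdot\|_{X^k}$. The bound $|W_K(m,m')|\lesssim|m|_K|m'|_K$ and its analogue for $c_h$ yield
\[
\|z\|_{X_h^1}\simeq\|m\|_{\div,h}+\|\eta\|+\|\nabla_h\eta\|_h.
\]

\begin{lemma}\label{lem:stream}
Let the fluxes of $m$ on $K$ be $\Phi_j=\psi_{j+1}-\psi_j$ with $\psi_{n+1}=\psi_1$. Then
\[
W_K(m,m')=\sum_j\Big(\frac{\psi_j+\psi_{j+1}}2-\psi_K\Big)\ol{\Phi'_j},\qquad\psi_K:=\sum_jR_j\psi_j.
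\]
\end{lemma}
\begin{proof}
We have $\sum_k\Phi_k=0$ and $\frac12\sum_k\sgn(j-k)\Phi_k=\frac12(\psi_j+\psi_{j+1})-\psi_1$. Summation by parts gives $\sum_k\rho_k\Phi_k=\psi_1-\psi_K$.
\end{proof}

This identity goes back to the construction in \cite{TRSK}, and it exhibits the inconsistency. For $q=1$ and a constant field $m$ in the plane, the discrete Coriolis term on $e$ is $m^\perp\cdot(x_+^R-x_-^R)/d_e$, where $x^R:=\sum_jR_jv_j$. Its difference from $m^\perp\cdot n_e$ is invariant under scaling of the mesh and in general nonzero.

\section{Consistency of the discrete forms}\label{sec:consistency}
We introduce a conforming reconstruction $E$ and estimate the errors of the mass form and the Coriolis form in Lemmas~\ref{lem:mass} and~\ref{lem:cor}. In Theorem~\ref{thm:inter} we conclude that a smoothed interpolation $J$ intertwines $A$ and $A_h$ up to $O(h)$. Lemma~\ref{lem:dreg} is the discrete counterpart of Lemma~\ref{lem:reg}. The reconstruction is the one of mixed virtual elements \cite{BFM}, and smoothing before interpolation is standard \cite{AFW}. Assumptions~\ref{ass:coef}--\ref{ass:disc} hold in the whole section.\\

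Let $P$ be the $L^2$-orthogonal projection onto $Q_h$, let $(\Pi m)_e:=l_e^{-1}\int_em\cdot n_e$, and let $I:=(\Pi,P)\colon Y\to X_h$. Then $\div_h\Pi=P\div$, and \eqref{eq:trace} gives
\begin{equation}\label{eq:Pi}
\|\Pi m\|_h\lesssim\|m\|+h\|m\|_{H^1},\qquad\|\nabla_hP\eta\|_h\lesssim\|\nabla\eta\|.
\end{equation}
For $m\in V_h$ let $Em:=\nabla\varphi$ on $K$, where $\Delta\varphi=\div_hm$ in $K$ and $n_e\cdot\nabla\varphi=m_e$ on each edge of $K$. Then $Em\in H(\div)$ and $\div Em=\div_hm$. We normalize $\varphi$ to mean zero, test with $\varphi$ and use \eqref{eq:trace} to obtain $\|Em\|_K\lesssim|m|_K$. We also write $E(m,\eta):=(Em,\eta)$.

\begin{lemma}\label{lem:E}
Let $m\in H^1_t$, $w:=E\Pi m-m$ and $v\in H(\div)$. Then
\[
\|w\|\lesssim h\|m\|_{H^1},\qquad|c(w,v)|\lesssim\big(h\|\div m\|+h^2\|m\|_{H^1}\big)\|v\|_{\div}.
\]
\end{lemma}
\begin{proof}
\textit{1. Step:}\quad Let $b\in\C^3$ be the mean of $m$ on $K$ and $\ell(x):=b\cdot x$. Then $|m-\nabla\ell|\le|m-b|$ and $\Delta\ell=-2b\cdot x=2(m-b)\cdot x$. Write $E\Pi m-\nabla\ell=\nabla\theta$ on $K$, where $\theta$ has mean zero. On each edge the normal derivative of $\theta$ is the mean of the normal component of $m-b$, and $\Delta\theta+\Delta\ell$ is constant. Testing with $\theta$ gives
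\[
\|\nabla\theta\|_K\lesssim h_K^{1/2}\|m-b\|_{\partial K}+h_K\|m-b\|_K.
\]
Thus $\|w\|_K\lesssim h_K\|m\|_{H^1(K)}$.

\textit{2. Step:}\quad On each $K$ let $w_1$ be the gradient field with divergence $(P-1)\div m$ and zero normal trace. Then $\|w_1\|_K\lesssim h_K\|\div m\|_K$, and $w-w_1=\nabla^\perp\chi$ with $\chi\in H^1(\Sp)$. Along an edge the derivative of $\chi$ is $\pm w\cdot n_e$, which has mean zero. Hence $\chi$ has the same value at all vertices, and we choose this value to be zero. It follows that $\|\chi\|_{\partial K}\lesssim h_K\|m-b\|_{\partial K}$ and, by \eqref{eq:trace},
\[
\|\chi\|_K\lesssim h_K\|\nabla\chi\|_K+h_K^{1/2}\|\chi\|_{\partial K}\lesssim h_K^2\|m\|_{H^1(K)}.
\]
The second claim now follows from
\begin{equation}\label{eq:cchi}
c(\nabla^\perp\chi,v)=(\chi,\div(qv)).\qedhere
\end{equation}
\end{proof}

\begin{lemma}\label{lem:mass}
For $m\in H^1_t$ and $m'\in V_h$ we have
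\[
|(\Pi m,m')_h-(H^{-1}m,Em')|\lesssim h\|m\|_{H^1}\|m'\|_{\div,h}.
\]
\end{lemma}
\begin{proof}
Let $u:=H^{-1}m$, let $b_K$ be its mean on $K$, and let $\ell_K(x):=b_K\cdot(x-x_K)$. Then $\|u-\nabla\ell_K\|_K+\|\ell_K\|_K\lesssim h_K\|u\|_{H^1(K)}$. Integration by parts on each cell gives
\[
(u,Em')=\sum_e\ol{m'_e}\int_e(\ell_--\ell_+)+O\big(h\|m\|_{H^1}\|m'\|_{\div,h}\big),
\]
where $\pm$ stands for $K^\pm$. We have $\ell_--\ell_+=b_-\cdot(x_+-x_-)+(b_--b_+)\cdot(x-x_+)$. With \eqref{eq:orth} we obtain on $e$
\[
|\ell_--\ell_+-d_eH_e^{-1}m\cdot n_e|\lesssim d_e\big(|u-b_-|+|u-b_+|+d_e|u|\big).
\]
The Cauchy--Schwarz inequality and \eqref{eq:trace} finish the proof.
\end{proof}

\begin{lemma}\label{lem:cor}
For $m,m'\in V_h$ we have
\[
|c_h(m,m')-c(Em,Em')|\lesssim h\|m\|_{\div,h}\|m'\|_{\div,h}.
\]
\end{lemma}
\begin{proof}
Replacing $q$ and $q_e$ on $K$ by $q(x_K)$ causes an error $O(h_K|m|_K|m'|_K)$. It remains to estimate
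\[
B_K(m,m'):=W_K(m,m')-\big((Em)^\perp,Em'\big)_K.
\]
This form depends only on the values on $\partial K$, and $|B_K(m,m')|\lesssim|m|_K|m'|_K$.

Suppose first that the total fluxes of $m$ and $m'$ out of $K$ vanish. Then $Em=-\nabla^\perp\psi$ on $K$, where $\psi$ is linear along each edge and $\Phi_j=\psi(v_{j+1})-\psi(v_j)$. Since $(Em)^\perp=\nabla\psi$ and $\div Em'=0$,
\[
\big((Em)^\perp,Em'\big)_K=\sum_j\frac{\psi(v_j)+\psi(v_{j+1})}2\,\ol{\Phi'_j}.
\]
By Lemma~\ref{lem:stream} and $\sum_j\Phi_j'=0$ this equals $W_K(m,m')$. So $B_K(m,m')=0$.

In general we split $m=m^0+m^1$ on $\partial K$, where the outward components of $m^1$ all equal $|\partial K|^{-1}\int_K\div_hm$. Then $m^0$ has total flux zero, $|m^0|_K\lesssim|m|_K$ and $|m^1|_K\lesssim h_K\|\div_hm\|_K$. We split $m'$ in the same way and find
\[
|B_K(m,m')|\lesssim h_K\big(\|\div_hm\|_K|m'|_K+|m|_K\|\div_hm'\|_K\big).
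\]
Summation over $K$ gives the claim.
\end{proof}

Let $J:=IS\colon X\to X_h$, where $S$ acts on both components. From \eqref{eq:S}, \eqref{eq:Pi} and Lemmas~\ref{lem:E} and~\ref{lem:mass} we obtain
\begin{gather}
\|Jz\|_h\lesssim\|z\|_X,\qquad\|Jz\|_{X_h^1}\lesssim\|z\|_{X^1},\label{eq:J1}\\
\|Jz-Iz\|_h+\|EJz-z\|_X\lesssim h\|z\|_Y,\label{eq:J2}\\
|\la Jz,z_h'\ra_h-\la z,Ez_h'\ra|\lesssim h\|z\|_Y\|z_h'\|_{X^1_h}.\label{eq:J3}
\end{gather}

\begin{theorem}\label{thm:inter}
For $z\in X^2$ and $z_h'\in X_h$ we have
\[
|\la A_hJz-JAz,z_h'\ra_h|\lesssim h\|z\|_{X^2}\|z_h'\|_{X_h^1}.
\]
\end{theorem}
\begin{proof}
Let $z=(m,\eta)$ and $z_h'=(m',\eta')$. Up to errors of the claimed size, $\la JAz,z_h'\ra_h$ equals $a(z,Ez_h')$ by \eqref{eq:J3} and Lemma~\ref{lem:reg}. Likewise $a_h(Jz,z_h')$ equals $a(EJz,Ez_h')$ by Lemma~\ref{lem:cor} and \eqref{eq:J1}. The difference of these two expressions is
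\[
c(E\Pi Sm-m,Em')-\big((PS-1)\eta,\div_hm'\big)+\big((PS-1)\div m,\eta'\big).
\]
The last two terms obey the bound, because $\|\eta\|_{H^1}+\|\div m\|_{H^1}\lesssim\|z\|_{X^2}$ by Lemma~\ref{lem:reg}. In the first term we write $E\Pi Sm-m=(E\Pi Sm-Sm)+(Sm-m)$. To the first summand we apply Lemma~\ref{lem:E} and \eqref{eq:S}. To the second we apply \eqref{eq:S2} and \eqref{eq:cchi}. Both contribute $O(h\|m\|_{\div}\|m'\|_{\div,h})$.
\end{proof}

It is important that Theorem~\ref{thm:inter} does not involve $\|m\|_{H^1}$, because this norm grows along the sequence of Rossby modes. The first step of the next proof adapts an argument of Nicolaides \cite{Nicolaides}.

\begin{lemma}\label{lem:dreg}
Let $y_h\in X_h$ and $z_h:=A_hy_h$. Then there is $z\in Y$ with
\[
\|Jz-z_h\|_h\lesssim h\|y_h\|_{X_h^2},\qquad\|z\|_{X^1}\lesssim\|z_h\|_{X_h^1}+h\|y_h\|_{X_h^2}.
\]
\end{lemma}
\begin{proof}
Write $z_h=(m_h,\eta_h)$, and let $p_h$ be the first component of $y_h$.

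\textit{1. Step:}\quad Let $m$ solve $\div m=\div_hm_h$ and $\curl(H^{-1}m)=\div(qEp_h)$. By \eqref{eq:divcurl} we have $\|m\|_{H^1}\lesssim\|y_h\|_{X_h^2}$. The difference $r:=\Pi m-m_h$ satisfies $\div_hr=0$. Hence
\[
(m_h,r)_h=a_h(y_h,(r,0))=c_h(p_h,r).
\]
Further $H^{-1}m-q(Ep_h)^\perp$ is curl free and $Er$ is divergence free, so $(H^{-1}m,Er)=c(Ep_h,Er)$. Lemmas~\ref{lem:mass} and~\ref{lem:cor} now give
\[
\|r\|_h^2=(\Pi m,r)_h-c_h(p_h,r)\lesssim h\|y_h\|_{X_h^2}\|r\|_h.
\]
By Lemma~\ref{lem:E} also $\|m\|\lesssim\|m_h\|_h+h\|y_h\|_{X_h^2}$.

\textit{2. Step:}\quad Let $\eta:=S\eta_h$. For $v\in H^1_t$, summation by parts and \eqref{eq:Pi} give
\[
|(\eta_h,\div v)|=|(\eta_h,\div_h\Pi v)|\lesssim\|\nabla_h\eta_h\|_h\big(\|v\|+h\|v\|_{H^1}\big).
\]
The choice $v=\nabla\eta$ yields $\|\nabla\eta\|\lesssim\|\nabla_h\eta_h\|_h$. The choice $v=\nabla\Delta^{-1}(\eta_h-\eta)$ yields $\|\eta_h-\eta\|\lesssim h\|\nabla_h\eta_h\|_h$.

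\textit{3. Step:}\quad The pair $z:=(m,\eta)$ satisfies the claimed bound in $X^1$ and
\[
\|z\|_Y+h^{-1}\|Iz-z_h\|_h\lesssim\|y_h\|_{X_h^2}.
\]
By \eqref{eq:J2} we may replace $Iz$ by $Jz$.
\end{proof}

\section{Convergence of frequencies and solutions}\label{sec:convergence}
In Theorem~\ref{thm:spec} we compare the counting functions of $L$ and $L_h$. Corollary~\ref{cor:pair} pairs the frequencies and Corollary~\ref{cor:modes} treats the modes. Theorem~\ref{thm:sol} concerns the initial value problem and the response to periodic forcing. We compare operators on different spaces through an identification map, as in \cite{Post}, and use the Sylvester equation argument of Davis and Kahan \cite{DK}.\\

Let $N[a,b]$ and $N_h[a,b]$ be the numbers of eigenvalues of $L$ and $L_h$ in $[a,b]$, counted with multiplicity. By symmetry it suffices to consider positive frequencies.

\begin{theorem}\label{thm:spec}
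Let Assumptions~\ref{ass:coef}--\ref{ass:disc} hold and let $\Omega>0$. Then there is $C>0$, independent of the mesh, so that for all $a,b$ with $Ch<a\le b\le\Omega$
\[
N[a,b]\le N_h[a-Ch,b+Ch],\qquad N_h[a,b]\le N[a-Ch,b+Ch].
\]
\end{theorem}
\begin{proof}
Let $(L_1,L_2,T)$ be either $(L,L_h,J)$ or $(L_h,L,J^*)$. We drop the indices of the Hilbert space norms and write $\|y\|_k:=\|(1+L_2^2)^{k/2}y\|$. Let $M$ be the spectral subspace of $L_1$ for $[a,b]$. On $M$ all graph norms of $L_1$ are equivalent, with constants depending only on $\Omega$.

\textit{1. Step:}\quad We claim that, if $a/h$ is large enough, for each $x\in M$ there is $y$ with
\begin{equation}\label{eq:low}
\|y\|_1\lesssim\|x\|,\qquad|\la Tx,y\ra|\ge\tfrac12\|x\|^2.
\end{equation}
In the first case Lemma~\ref{lem:reg}, applied to $(A|_M)^{-1}x$, gives $\|x\|_Y\lesssim\|x\|/a$. We take $y:=Jx$. By \eqref{eq:J1}--\eqref{eq:J3} we have $\|y\|_1\lesssim\|x\|$ and $\la Jx,y\ra_h=(1+O(h/a))\|x\|^2$.

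In the second case $x=A_hy_h$ with $\|y_h\|_{X_h^2}\lesssim\|x\|/a$. Let $y\in Y$ be the element provided by Lemma~\ref{lem:dreg}. Then $\|y\|_1\lesssim(1+h/a)\|x\|$ and $\la J^*x,y\ra=\la x,Jy\ra_h=(1+O(h/a))\|x\|^2$.

\textit{2. Step:}\quad Let $0<\varepsilon\le\Omega$, and let $Q$ be the spectral projection of $L_2$ for $\R\setminus[a-\varepsilon,b+\varepsilon]$. In both cases Theorem~\ref{thm:inter} gives
\[
|\la Tx,L_2y\ra-\la TL_1x,y\ra|\lesssim h\|x\|\|y\|_2,\qquad x\in M,\ y\in D(L_2^2).
\]
Hence $Z:=(1+L_2^2)^{-1}QT|_M$ satisfies $\|L_2Z-ZL_1\|\le C_1h$. Let $\mu$ be the midpoint of $[a,b]$ and $r$ half its length. Then
\[
(r+\varepsilon)\|Z\|\le\|(L_2-\mu)Z\|\le r\|Z\|+C_1h.
\]
Thus $\|Z\|\le C_1h/\varepsilon$ and $\|(L_2-\mu)Z\|\le C_1h(r+\varepsilon)/\varepsilon$. For $|\omega-\mu|\ge r+\varepsilon$ we have $(1+\omega^2)^{1/2}\lesssim|\omega-\mu|/(r+\varepsilon)$. Therefore
\begin{equation}\label{eq:high}
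\|QTx\|_{-1}=\|Zx\|_1\lesssim\frac h\varepsilon\|x\|,\qquad x\in M.
\end{equation}

\textit{3. Step:}\quad If $x\in M$ and $(1-Q)Tx=0$, then \eqref{eq:low} and \eqref{eq:high} give $\|x\|^2\lesssim(h/\varepsilon)\|x\|^2$. For $\varepsilon=Ch$ with $C$ large this forces $x=0$. So $(1-Q)T$ maps $M$ injectively into the spectral subspace of $L_2$ for $[a-Ch,b+Ch]$.
\end{proof}

\begin{corollary}\label{cor:pair}
Let Assumptions~\ref{ass:coef}--\ref{ass:disc} hold and let $0<\Omega\notin\sigma(L)$. Let $\omega_1\ge\omega_2\ge\dots$ and $\omega_{1,h}\ge\omega_{2,h}\ge\dots$ be the eigenvalues of $L$ and $L_h$ in $(0,\Omega]$, repeated according to multiplicity. Continue finite lists by zeros. Then
\[
\sup_{j\ge1}|\omega_j-\omega_{j,h}|\lesssim h.
\]
\end{corollary}
\begin{proof}
For small $h$ the interval $[\Omega-Ch,\Omega+Ch]$ does not meet $\sigma(L)$. For $a>Ch$ Theorem~\ref{thm:spec} then gives $N_h[a,\Omega]\le N[a-Ch,\Omega]$ and $N[a,\Omega]\le N_h[a-Ch,\Omega]$. The choices $a=\omega_{j,h}$ and $a=\omega_j$ show $\omega_j\ge\omega_{j,h}-Ch$ and $\omega_{j,h}\ge\omega_j-Ch$. These inequalities are trivial if the chosen $a$ is at most $Ch$.
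\end{proof}

\begin{corollary}\label{cor:modes}
Let Assumptions~\ref{ass:coef}--\ref{ass:disc} hold. Let $\omega\ne0$ be an eigenvalue of $L$ with eigenspace $M$, and let $U$ be a compact interval centred at $\omega$ with nonempty interior and $U\cap\sigma(L)=\{\omega\}$. Then for small $h$ exactly $\dim M$ eigenvalues of $L_h$ lie in $U$. If $\omega_h$ is one of them and $z_h$ is a normalized eigenvector, there is $z\in M$ with $\|z\|_X\simeq1$ and
\[
|\omega-\omega_h|+\|z_h-Iz\|_h\lesssim h.
\]
\end{corollary}
\begin{proof}
The statements on the eigenvalues follow from Theorem~\ref{thm:spec}. Let $Q$ be the spectral projection of $L_h$ for $\R\setminus U$ and let $z\in M$. Theorem~\ref{thm:inter} gives $\|(L_h-\omega)Jz\|_{X_h^{-1}}\lesssim h\|z\|_X$. Outside $U$ we have $|\lambda-\omega|\gtrsim(1+\lambda^2)^{1/2}$, so $\|QJz\|_h\lesssim h\|z\|_X$. By the first step of the proof of Theorem~\ref{thm:spec}, $\|Jz\|_h=(1+O(h))\|z\|_X$. Thus $(1-Q)J$ is injective on $M$, and by counting dimensions it maps $M$ onto the range of $1-Q$. Choose $z$ with $(1-Q)Jz=z_h$ and use \eqref{eq:J2}.
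\end{proof}

\begin{theorem}\label{thm:sol}
Let Assumptions~\ref{ass:coef}--\ref{ass:disc} hold.
\begin{enumerate}
\item Let $z_0\in X^3\cap Y$, $z(t):=e^{-tA}z_0$ and $z_h(t):=e^{-tA_h}Iz_0$. Then for all $t\in\R$
\[
\|z_h(t)-Iz(t)\|_h+\|Ez_h(t)-z(t)\|_X\lesssim h(1+|t|)\big(\|z_0\|_{X^3}+\|z_0\|_Y\big).
\]
\item For each $z_0\in X$ we have $Ee^{-tA_h}Jz_0\to e^{-tA}z_0$ in $X$ as $h\to0$, locally uniformly in $t$.
\item Let $\omega\in\C\setminus\sigma(L)$. For small $h$ the operator $L_h-\omega$ is invertible, and for all $F\in Y$
\[
\|E(L_h-\omega)^{-1}IF-(L-\omega)^{-1}F\|_X\lesssim h\|F\|_Y.
\]
\end{enumerate}
\end{theorem}
\begin{proof}
\textit{1. Step:}\quad Let $z_0\in X^3$ and
\[
\delta(t):=e^{-tA_h}Jz_0-Jz(t),\qquad\xi(t):=(1+A_h)^{-1}(A_hJ-JA)z(t).
\]
Theorem~\ref{thm:inter}, applied to $z$ and $\partial_tz=-Az$, gives $\|\xi\|_h+\|\partial_t\xi\|_h\lesssim h\|z_0\|_{X^3}$. From $(\partial_t+A_h)\delta=-(1+A_h)\xi$ we get
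\[
(\partial_t+A_h)(\delta+\xi)=\partial_t\xi-\xi.
\]
Since $e^{-tA_h}$ is unitary and $\delta(0)=0$,
\begin{equation}\label{eq:evol}
\|\delta(t)\|_h\lesssim h(1+|t|)\|z_0\|_{X^3}.
\end{equation}
Lemma~\ref{lem:reg} gives $\|z(t)\|_Y\lesssim\|z_0\|_Y+|t|\|z_0\|_{X^2}$. Hence (1) follows from \eqref{eq:evol} and \eqref{eq:J2}.

\textit{2. Step:}\quad The operators $E$ and $J$ are uniformly bounded, and $X^3$ and $Y$ are dense in $X$. By \eqref{eq:evol}, $\delta\to0$ locally uniformly for each $z_0\in X$. By \eqref{eq:J2}, $EJ$ tends to the identity uniformly on compact subsets of $X$. This proves (2).

\textit{3. Step:}\quad By Theorem~\ref{thm:spec} and $0\in\sigma(L)$, the distance from $\omega$ to $\sigma(L_h)$ is bounded below for small $h$. So $(L_h-\omega)^{-1}$ is uniformly bounded from $X_h^{-1}$ to $X_h$. The solution $z:=(L-\omega)^{-1}F$ satisfies $\|z\|_{X^2}\lesssim\|F\|_Y$. Since $z=(Lz-F)/\omega$, also $\|z\|_Y\lesssim\|F\|_Y$. Now (3) follows from $(L_h-\omega)Jz=JF+(L_hJ-JL)z$, Theorem~\ref{thm:inter} and \eqref{eq:J2}.
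\end{proof}

\section{Second order convergence on Voronoi meshes}\label{sec:second}
We now take the weights used in practice. In Lemmas~\ref{lem:Q1} and~\ref{lem:Q2} we show that the first order errors of the mass form and of the Coriolis form cancel on smooth fields when they are summed over the mesh. The cancellation for the Coriolis form relies on Lemma~\ref{lem:kite}. Theorem~\ref{thm:second} gives the resulting estimate for the frequencies. We end with some remarks on the choice of the discrete coefficients.\\

Let the cells be the Voronoi cells of the points $x_K$. Let $y_e$ be the midpoint of $e$. Let $p_e$ be the midpoint of the arc from $x_-$ to $x_+$, which lies on the great circle through $e$. The \emph{kite} of $K$ at its vertex $v=v_j$ is the sum of oriented geodesic triangles
\[
\kappa_{K,v}:=[x_K,p_{e_{j-1}},v_j]+[x_K,v_j,p_{e_j}].
\]
Integrals over kites are taken with sign. Let $T_v$ be the Delaunay polygon spanned by the centres of the cells at $v$. Joining the two triangles at each edge shows
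\begin{equation}\label{eq:chains}
\sum_v\kappa_{K,v}=K,\qquad\sum_K\kappa_{K,v}=T_v.
\end{equation}
If every Delaunay polygon contains its circumcentre, then $\kappa_{K,v}=K\cap T_v$.

\begin{assumption}\label{ass:second}
The cells are the Voronoi cells of the points $x_K$, the weights are $R_j=|K|^{-1}\int_{\kappa_{K,v_j}}1$, the functions $f$ and $H$ are smooth, and
\[
|H_e-H(y_e)|+|q_e-q(y_e)|\le C_0h^2.
\]
\end{assumption}
By Assumption~\ref{ass:mesh} each cell has a bounded number of vertices, and its kites have diameter $O(h_K)$. So these weights are admissible in Assumption~\ref{ass:disc}. In the following three lemmas Assumptions~\ref{ass:coef}--\ref{ass:disc} and~\ref{ass:second} hold, and the constants depend on the smooth fields involved. The first proof uses the classical formula for the first area measure of a polytope \cite{Schneider}. The second uses the cancellation behind the circumcentre of mass \cite{TT}. We prove both in the form needed.

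\begin{lemma}\label{lem:Q1}
For each smooth tangential field $m$ we have $\|\Pi m\|_h^2=(H^{-1}m,m)+O(h^2)$.
\end{lemma}
\begin{proof}
Let $G:=H^{-1}\operatorname{Re}(m\otimes\ol m)$. We have $d_e=(1+O(h^2))|x_+-x_-|$ and $\sum_el_ed_e\lesssim1$. The midpoint rule on each edge therefore gives
\[
\|\Pi m\|_h^2=\sum_e|x_+-x_-|\int_eG(n_e,n_e)+O(h^2).
\]
Let $\phi(x):=x\cdot x_K$ on $K$. Since the mesh is a Voronoi mesh, $\phi$ is continuous, and $\phi=1+O(h^2)$. On each cell the Hessian of $\phi$ is $-\phi$ times the metric. Across $e$ the gradient of $\phi$ jumps by $x_+-x_-=|x_+-x_-|n_e$. Two integrations by parts yield
\[
\sum_e|x_+-x_-|\int_eG(n_e,n_e)=\int_\Sp\phi\,(\div\div G+\tr G)=\int_\Sp\tr G+O(h^2).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:kite}
Let $\delta_K:=\int_K\big(x-\sum_jR_jv_j\big)\,dx\in\R^3$. For each smooth tangential field $F$ we have $\sum_KF(x_K)\cdot\delta_K=O(h^2)$.
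\end{lemma}
\begin{proof}
By the choice of the weights, $\delta_K=\sum_v\int_{\kappa_{K,v}}(x-v)\,dx$. Replacing $F(x_K)$ by $F(x)$ under these integrals causes an error $O(h_K^4)$ per cell. With \eqref{eq:chains} we find
\[
\sum_KF(x_K)\cdot\delta_K=\sum_v\int_{T_v}F(x)\cdot(x-v)\,dx+O(h^2).
\]
Let $\varrho_v$ be the geodesic circumradius of $T_v$, and let $s(x):=1-x\cdot v/\cos\varrho_v$ on $T_v$. Then $s=O(h^2)$ and $\nabla s=O(h)$. At a point $x=\alpha x_-+\beta x_+$ of a Delaunay edge, $s(x)=1-\alpha-\beta$ from both sides. So $s$ is continuous on $\Sp$. Since $F(x)\cdot x=0$, we have $F\cdot(x-v)=\cos\varrho_v\,F\cdot\nabla s$ on $T_v$. Hence the last sum equals
\[
\int_\Sp F\cdot\nabla s+O(h^3)=-\int_\Sp s\div F+O(h^3)=O(h^2).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:Q2}
For smooth tangential fields $m,m'$ we have $c_h(\Pi m,\Pi m')=c(m,m')+O(h^2)$.
\end{lemma}
\begin{proof}
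Since $q_e(\Pi m)_e=(\Pi(qm))_e+O(h^2)$,
\[
c_h(\Pi m,\Pi m')=\frac12\sum_K\big(W_K(\Pi(qm),\Pi m')+W_K(\Pi m,\Pi(qm'))\big)+O(h^2).
\]
So it suffices to show $\sum_KD_K(m,m')=O(h^2)$ for real smooth fields, where
\[
D_K(m,m'):=W_K(\Pi m,\Pi m')-(m^\perp,m')_K.
\]
This form is antisymmetric, and $|D_K(m,m')|\lesssim h_K^2\|m\|_{L^\infty(K)}\|m'\|_{L^\infty(K)}$.

\textit{1. Step:}\quad In normal coordinates $y$ at $x_K$, with area density $g(y)=\sin|y|/|y|$, let
\[
m^1(y):=\frac{y}{g(y)}\int_0^1\tau\,(g\div m)(\tau y)\,d\tau,\qquad m^0:=m-m^1.
\]
Then $\div m^1=\div m$. For $|y|<1$ the derivatives of both fields are bounded independently of $K$. On $K$ we have $m^1=O(h_K)$, and the covariant derivative of $m^1$ is a multiple of the identity up to $O(h_K)$. Further $m^0=-\nabla^\perp\psi$ with a smooth $\psi$, and $\nabla\psi(x_K)=m^\perp(x_K)$.

\textit{2. Step:}\quad Let $n$ be the outer normal of $K$ and $u_n:=u\cdot n$. Let $\partial_\tau$ be the counterclockwise derivative along $\partial K$, so that $\partial_\tau\psi=m^0_n$. Let $\psi_e$ be the mean of the values of $\psi$ at the endpoints of $e$, and let $\psi_K:=\sum_jR_j\psi(v_j)$. For a smooth real field $u$, Lemma~\ref{lem:stream} and integration by parts give
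\[
D_K(m^0,u)=\sum_{e\subset\partial K}\int_e(\psi_e-\psi)u_n+\int_K(\psi-\psi_K)\div u.
\]
We expand the edge integrals at $y_e$ and the cell integral at $x_K$. This yields
\begin{equation}\label{eq:exp}
D_K(m^0,u)=\sum_{e\subset\partial K}\beta_{K,e}(m^0,u)+(m^\perp\div u)(x_K)\cdot\delta_K+O(h_K^4),
\end{equation}
where
\[
\beta_{K,e}(w,u):=\frac{l_e^3}{12}\big(u_n\partial_\tau w_n-w_n\partial_\tau u_n\big)(y_e).
\]
By the first step, both $m^1_n$ and $\partial_\tau m^1_n$ are $O(h_K)$. Hence $\beta_{K,e}(m^1,u)=-\beta_{K,e}(u,m^1)=O(h_K^4)$.

\textit{3. Step:}\quad We split $m'=m'^0+m'^1$ in the same way. Then
\[
D_K(m,m')=D_K(m^0,m')-D_K(m'^0,m^1)+D_K(m^1,m'^1).
\]
The last term is $O(h_K^4)$. To the other two we apply \eqref{eq:exp} and obtain
\[
D_K(m,m')=\sum_{e\subset\partial K}\beta_{K,e}(m,m')+F(x_K)\cdot\delta_K+O(h_K^4)
\]
with $F:=m^\perp\div m'-m'^\perp\div m$. When we pass from $K^-$ to $K^+$, both $n$ and $\partial_\tau$ change sign, and so does $\beta_{K,e}(m,m')$. Thus the edge terms cancel in the sum over $K$, and Lemma~\ref{lem:kite} finishes the proof.
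\end{proof}

\begin{theorem}\label{thm:second}
Let Assumptions~\ref{ass:coef}--\ref{ass:disc} and~\ref{ass:second} hold. Let $\omega\ne0$ be an eigenvalue of $L$, simple or multiple. Then each of the eigenvalues $\omega_h$ in Corollary~\ref{cor:modes} satisfies
\[
|\omega-\omega_h|\lesssim h^2.
\]
\end{theorem}
\begin{proof}
Let $z_h=(m_h,\eta_h)$ and $z=(m,\eta)$ be as in Corollary~\ref{cor:modes}. The equation $Az=i\omega z$ implies
\[
\div m=i\omega\eta,\qquad i\omega\curl(H^{-1}m)=\div(qm),\qquad H\nabla\eta=i\omega m-fm^\perp.
\]
By elliptic bootstrapping $z$ is smooth. As the eigenspace has finite dimension, the derivatives of $z$ are bounded independently of $h$. For smooth scalar functions we have $(Pu,Pu')=(u,u')+O(h^2)$. Together with Lemmas~\ref{lem:Q1} and~\ref{lem:Q2} this gives
\begin{equation}\label{eq:ray}
\|Iz\|_h^2=\|z\|_X^2+O(h^2),\qquad a_h(Iz,Iz)=i\omega\|z\|_X^2+O(h^2).
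\end{equation}
The error $\zeta:=Iz-z_h$ satisfies $\|\zeta\|_h\lesssim h$. The divergence of its first component is $i\omega P\eta-i\omega_h\eta_h$, which is $O(h)$ in $L^2$ as well. Hence $a_h(\zeta,\zeta)=O(h^2)$. The form $b_h:=-ia_h-\omega_h\la\cdot,\cdot\ra_h$ is Hermitian and $b_h(z_h,\cdot)=0$. So
\[
b_h(Iz,Iz)=b_h(\zeta,\zeta)=O(h^2).
\]
By \eqref{eq:ray} the left side equals $(\omega-\omega_h)\|z\|_X^2+O(h^2)$.
\end{proof}

For constant depth the scheme of \cite{RTKS} has $H_e=H$, and $q_e$ is the mean of $f/H$ at the endpoints of $e$. It satisfies Assumption~\ref{ass:second} without any change. Thus it approximates the classical Hough frequencies \cite{LH} with second order on every shape regular family of Voronoi meshes, centroidal or not.

For variable depth, \cite{RTKS} computes $H_e$ and the depth at a vertex by averaging cell values. These averages are in general only first order approximations of the point values in Assumption~\ref{ass:second}. The results of Section~\ref{sec:convergence} apply to them, but we do not claim second order. In a linear tide model one can set $H_e:=H(y_e)$ and $q_e:=q(y_e)$ instead. This keeps the stencil and the conservation of mass and energy, and Theorem~\ref{thm:second} applies.

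\end{document}
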